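# A short proof of the quadratic reset bound for finite maximal prefix codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chadha recently proved that if the literal decoder of a finite maximal prefix code with maximum codeword length $k$ is synchronizing, then it has a reset word of length at most $(k-1)(4k-5)$, computable in polynomial time. His proof uses noncommutative power series and a division ring. We give a short elementary proof, whose main step is to feed the decoder independent random letters and count dimensions. A separate short argument lowers the length bound to $3(k-1)^2-1$.

## 1. Introduction

Let $C\subseteq\Sigma^+$ be a finite maximal prefix code over a finite alphabet $\Sigma$, with maximum codeword length $k\ge2$. Let $Q$ be the set of proper prefixes of codewords, including the empty word $\varepsilon$. If $q\in Q$ and $b\in\Sigma$, then $qb\in Q\cup C$, since otherwise $qb$ could be added to the code. In particular, every word of length at least $k$ begins with exactly one codeword.

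The *literal decoder* of $C$ is the automaton with state set $Q$ and transitions
$$
q\cdot b=\begin{cases}qb&\text{if }qb\in Q,\\ \varepsilon&\text{if }qb\in C.\end{cases}
$$
A word $w$ is a *reset word* if $|Q\cdot w|=1$. The decoder is *synchronizing* if it has a reset word.

**Previous results.** Earlier bounds on the length of a shortest reset word involve the number of states, which can be exponential in $k$. They include $O(k|Q|\log|Q|)$ for binary codes (Biskup and Plandowski [3]), $O(|Q|^2)$ (Béal, Berlinkov and Perrin [1]) and $O(|Q|\log^3|Q|)$ (Berlinkov and Szykuła [2]). Carpi and D'Alessandro [4] obtained a conditional bound in terms of $k$ alone.

The best known bound in terms of $k$ is $(k-1)(4k-5)$, with a polynomial-time construction. It is the main theorem of Chadha [5, Theorem 1.1], and we know of no other proof. That paper also determines the exact worst case, $2(k-1)^2-1$, for codes with codeword lengths $k-1$ and $k$. So the quadratic order is optimal.

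**What is new.** We give a simpler proof of Chadha's main theorem. The bound comes out slightly smaller.

**Theorem 1.** *If the literal decoder of $C$ is synchronizing, it has a reset word of length at most $(k-1)(4k-6)$. Such a word can be constructed deterministically in time polynomial in the explicitly listed code and alphabet.*

Like [5], we build the reset word from right to left by the standard extension and averaging method [1, 9, 10]. The difficulty is to bound the length of each step in terms of $k$ rather than $|Q|$. In [5] this is done by a "short-detection theorem". Its proof uses a first-return decomposition of noncommutative series, an embedding of the free algebra in a skew Laurent-series division ring, a common right denominator, and a cancellation of leading coefficients.

We replace all four ingredients by Lemma 3, which comes down to the fact that $k+1$ vectors in a space of dimension at most $k$ are dependent. The one feature it shares with the argument in [5] is the use of a separate commuting variable for each letter and position.

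Sections 2 and 3 contain the whole proof of Theorem 1. The only outside fact used is that the rank of an integer matrix can be computed in polynomial time [8]. Section 4 is not needed for Theorem 1. It improves the leading constant from $4$ to $3$.

**Theorem 2.** *If the literal decoder of $C$ is synchronizing, it has a reset word of length at most $3(k-1)^2-1$.*

## 2. Short words span

Put $h=k-1$, so that every state is a word of length at most $h$. For all $p,q\in Q$ and all words $w$ with $|w|\ge h$,
$$
p\cdot w=q\quad\Longleftrightarrow\quad w=uq\ \text{ for some word $u$ with }\ p\cdot u=\varepsilon. \tag{1}
$$
Indeed, a nonempty state $q'b$ can be entered only from $q'$ and only by the letter $b$. Tracing back $|q|$ steps gives the forward implication. The converse holds because $\varepsilon\cdot q=q$.

Let $\mathbb R^Q$ be the real vector space with basis $Q$, and extend the action of each word to it linearly.

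**Lemma 3.** *Let $\lambda\in\mathbb R^Q$ and $V_n=\operatorname{span}\{\lambda\cdot w:|w|\le n\}$. Then $\lambda\cdot w\in V_{2h}$ for every word $w$.*

*Proof.* If $V_n=V_{n-1}$ for some $1\le n\le 2h+1$, then every letter maps $V_{n-1}$ into itself, and we are done. So suppose that $V_n\ne V_{n-1}$ for all these $n$.

Let $X_1,\dots,X_{2h+1}$ be independent random letters with $\Pr(X_i=b)=t_{i,b}$, and put
$$
\mu_n=\mathbb E\,[\lambda\cdot X_n\cdots X_2X_1]\in V_n .
$$
Note that the random word grows to the left. We reach a contradiction by proving two statements about the $h+2$ vectors $\mu_h,\dots,\mu_{2h+1}$.

*(a) For every choice of probabilities, they are linearly dependent.* For $0\le j\le h$ put
$$
e_j=\sum_{q\in Q,\ |q|=j}\Pr(X_j\cdots X_1=q)\;q\ \in\ \mathbb R^Q.
$$
Let $n\ge h$, and let $p,q$ be states with $|q|=j$. By (1) and independence,
$$
\Pr(p\cdot X_n\cdots X_1=q)=\Pr(p\cdot X_n\cdots X_{j+1}=\varepsilon)\,\Pr(X_j\cdots X_1=q).
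$$
Hence
$$
\mathbb E\,[p\cdot X_n\cdots X_1]=\sum_{j=0}^{h}\Pr(p\cdot X_n\cdots X_{j+1}=\varepsilon)\;e_j .
$$
By linearity, every $\mu_n$ with $n\ge h$ lies in the span of the $h+1$ vectors $e_0,\dots,e_h$.

*(b) For some choice of probabilities, they are linearly independent.* For each $n$, take a linear functional $\varphi_n$ that vanishes on $V_{n-1}$ but not on $V_n$. Then
$$
\varphi_n(\mu_n)=\sum_{b_1,\dots,b_n\in\Sigma}\varphi_n(\lambda\cdot b_n\cdots b_1)\;t_{n,b_n}\cdots t_{1,b_1}.
$$
Distinct words give distinct monomials and some coefficient is nonzero, so the right side is a nonzero polynomial in the variables $t_{i,b}$. The product of these $2h+1$ polynomials is therefore nonzero at some point with positive coordinates. Rescale that point so that $\sum_b t_{i,b}=1$ for each $i$. This only multiplies the value of each polynomial by a positive number. With these probabilities, $\mu_n\in V_n\setminus V_{n-1}$ for every $n$, so the $\mu_n$ are linearly independent. ∎

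## 3. Proof of Theorem 1

From now on the decoder is synchronizing. Fix a letter $a$, and let $a^r$ be the codeword that is a power of $a$. Then $r\le h+1$, and $a$ permutes the states
$$
Z=\{\varepsilon,a,\dots,a^{r-1}\}
$$
cyclically. By (1), $Q\cdot a^h\subseteq Z$. So it suffices to send all of $Z$ to one state.

**The start.** Some codeword has length at most $h$. Otherwise every letter would increase the length of every state by $1$ modulo $k$, and states of different lengths could never merge.

Let $v_0$ be a word of length $h$ that begins with a codeword. Then $v_0\notin Q$, so by (1) the word $v_0$ sends every state to one of its $h$ proper suffixes. Let $p$ be a state with the most preimages in $Z$ under $v_0$. For any word $v$, define
$$
N(v)=\bigl|\{z\in Z: z\cdot v=p\}\bigr| .
$$
We have $N(v_0)\ge1$. If $r=h+1$, the pigeonhole principle gives $N(v_0)\ge2$. In either case,
$$
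r-N(v_0)\le h-1. \tag{2}
$$

**The step.** Let $\lambda=\sum_{z\in Z}z\in\mathbb R^Q$. Let $W$ be any set of words of length at most $2h$ such that the vectors $\lambda\cdot w$, $w\in W$, span $V_{2h}$.

**Lemma 4.** *If $0<N(v)<r$, then $N(wa^jv)>N(v)$ for some $w\in W$ and some $j$ with $h\le j<h+r$.*

*Proof.* Let $\nu$ be the linear functional with $\nu(q)=\mathbf 1[q\cdot a^hv=p]-N(v)/r$ for $q\in Q$, and put
$$
f(w)=\nu(\lambda\cdot w)=N(wa^hv)-N(v). \tag{3}
$$
If $w$ is a reset word, then $N(wa^hv)$ is $0$ or $r$, so $f(w)\neq0$. By Lemma 3, $\nu$ does not vanish on $V_{2h}$. Hence $f(w)\ne0$ for some $w\in W$. Fix this $w$.

For each $z\in Z$, the state $z\cdot wa^j$ runs through $Z$ exactly once as $j$ runs through $h,\dots,h+r-1$. So the $r$ numbers $N(wa^jv)$ have average $N(v)$. The first of them differs from $N(v)$, so one of them exceeds it. ∎

**The length.** Start from $v_0$ and apply Lemma 4 repeatedly. Each step prepends at most $2h+(h+r-1)\le4h$ letters. By (2), after at most $h-1$ steps we have a word $v$ with $N(v)=r$. Then $a^hv$ is a reset word, and its length is at most
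$$
h+(h-1)\,4h+h=(k-1)(4k-6).
$$

**The algorithm.** We only need a small set $W$, and the usual breadth-first computation of a basis supplies one (see, for example, [2]). Let $W_0=\{\varepsilon\}$. To obtain $W_{n+1}$ from $W_n$, run through the words $wb$ with $w\in W_n$ and $b\in\Sigma$. Add $wb$ whenever $\lambda\cdot wb$ is outside the span of the vectors of the words already chosen.

Since $V_{n+1}=V_n+\sum_b V_n\cdot b$, induction shows that the words of $W_n$ have length at most $n$ and give a basis of $V_n$. Take $W=W_{2h}$, so that $|W|\le|Q|$.

Computing $W$ takes at most $2h|Q||\Sigma|$ rank computations. The matrices have at most $|Q|+1$ rows, $|Q|$ columns, and entries in $\{0,\dots,k\}$. Each of the at most $h-1$ steps then tests at most $k|Q|$ candidates $wa^jv$ by running the decoder. Both $k$ and $|Q|$ are at most the total length of the codewords, so the running time is polynomial. This proves Theorem 1. ∎

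## 4. Proof of Theorem 2

We remove the cost of choosing $j$ in Lemma 4. The next lemma is an analogue of Zhu's extension theorem for one-cluster automata [11], with $2h+1$ in place of the number of states. From [7, 11] we take the idea of grading words by their number of letters other than $a$, and from [11] the idea of finding a vanishing sum within one grade. We obtain that sum by deleting a codeword, as in the "petal deletion" of Chandelkar and Chadha [6]. The proof is self-contained.

**Lemma 5.** *If $0<N(v)<r$, then $N(wa^hv)>N(v)$ for some word $w$ of length $L=2h+1$.*

*Proof.* Let $f$ and $\nu$ be as in (3). We need a word of length $L$ on which $f$ is positive. Since $a$ permutes $Z$, and $a^{r+h}$ acts on $Q$ as $a^h$ does,
$$
f(\varepsilon)=0,\qquad f(aw)=f(w)=f(wa^r)\quad\text{for all }w. \tag{4}
$$
Let $\|w\|$ be the number of letters of $w$ other than $a$. Let $F(n,m)$ be the sum of $f(w)$ over all words with $|w|=n$ and $\|w\|=m$, an empty sum being $0$. We claim that
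$$
F(L,m)=\sum_{c\in C}F\bigl(L-|c|,\ m-\|c\|\bigr). \tag{5}
$$

Fix $z\in Z$. By (1), every word of length at least $h$ has a shortest prefix $x$ with $z\cdot x=\varepsilon$, and $|x|\le h$. In a word $w$ of length $L$, at least $k$ letters follow this prefix, so $w=xcy$ for a unique $c\in C$.

The map $w\mapsto(c,xy)$ is a bijection from $\Sigma^L$ onto the pairs $(c,u)$ with $c\in C$ and $|u|=L-|c|$. Indeed, such a word $u$ has length at least $h$, and the inverse map inserts $c$ after the shortest prefix of $u$ that takes $z$ to $\varepsilon$. Moreover, $z\cdot w=z\cdot xy$ and $\|w\|=\|c\|+\|xy\|$. Summing $\nu(z\cdot w)$ over the words $w\in\Sigma^L$ with $\|w\|=m$, and then over $z\in Z$, gives (5).

The proof of Lemma 4 shows that $f$ is nonzero on some word of length at most $L$. Among such words, choose $w_0$ with $m=\|w_0\|$ least. By minimality, every term of (5) with $\|c\|>0$ vanishes, so
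$$
F(L,m)=F(L-r,m).
$$
By (4), the words that begin with $a^r$ contribute exactly $F(L-r,m)$ to $F(L,m)$. Therefore $f$ sums to zero over the set
$$
A=\{w:\ |w|=L,\ \|w\|=m,\ w\text{ does not begin with }a^r\}.
$$

By (4), $w_0$ is not a power of $a$, and we may delete its leading $a$'s. Having done so, write $L-|w_0|=i+rj$ with $0\le i<r$ and $j\ge0$. Then $a^iw_0a^{rj}\in A$ and $f(a^iw_0a^{rj})=f(w_0)\ne0$. A zero sum with a nonzero term has a positive term. ∎

Now use Lemma 5 instead of Lemma 4 in Section 3. Each of the at most $h-1$ steps prepends $3h+1$ letters, so the reset word has length at most
$$
h+(h-1)(3h+1)+h=3h^2-1 .
$$
This proves Theorem 2. ∎
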